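\documentclass[leqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\newcommand{\Psef}{\overline{\Eff}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}

\begin{document}

\title{Non-polyhedral cones of cycles on Fano manifolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine a face of the pseudoeffective cone of middle-dimensional cycles on a smooth codimension four linear section of $\Gr(2,2n)$, $n\geq 4$. Under a mild nondegeneracy condition, this face is the cone of curves of a $\P^1$-bundle over the dual Pfaffian surface. Taking the surface to be a quartic K3, we obtain Fano eightfolds of Picard number one and index four whose cone of $4$-cycles is not polyhedral, and even not semialgebraic. The eightfolds with non-polyhedral cone are dense in their family.
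\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we show that the cones of effective cycles on a Fano manifold of Picard number one need not be polyhedral. Recall that for a smooth complex projective variety $X$ one writes $N_k(X)$ for the real vector space of $k$-cycles modulo numerical equivalence, and $\Eff_k(X)\subset N_k(X)$ for the convex cone spanned by the classes of subvarieties. Its closure $\Psef_k(X)$ is the pseudoeffective cone. When $X$ is Fano, this cone is rational polyhedral for curves by Mori's cone theorem \cite{Mori}, and for divisors by \cite{BCHM}.

Much less is known in intermediate dimensions. All the cones are rational polyhedral on spherical varieties \cite{FMSS}, and on those blow-ups of projective space at very general points which are Mori dream spaces \cite{CLO}. Polyhedrality fails on blow-ups at more points \cite[Proposition 4.1]{Ses}, as had been shown conditionally in \cite{CLO}. It can also fail on a Fano manifold. In an example of Tschinkel \cite[Example 6.10]{DELV}, one blows up $\P^4$ along a quartic surface lying in a hyperplane, and the cone of curves of the quartic reappears among the surfaces contracted by the blow-up.

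This example depends on having a contraction, so it leaves open the basic case of Fano manifolds of Picard number one. As far as we know, no non-polyhedral cone of cycles had been found on such a manifold. We show that they occur in one of the most classical families:

\begin{Thm}\label{intro thm 1}
A smooth codimension four linear section $X$ of $\Gr(2,8)$ is a Fano eightfold of Picard number one and index four. Among these eightfolds:
\begin{enumerate}
\item For each $3\leq\rho\leq 10$ there is an $X$ such that a face of $\Psef_4(X)$ maps linearly onto the round cone $\{t_1\geq (t_2^2+\dots+t_\rho^2)^{1/2}\}\subset\R^\rho$. For this $X$, the cone $\Psef_4(X)$ is not polyhedral and $\Eff_4(X)$ is not closed.
\item There is an $X$ such that $\Psef_4(X)$ is not semialgebraic and has infinitely many extremal rays spanned by subvarieties.
\item Those $X$ for which $\Psef_4(X)$ is not polyhedral are dense in the Euclidean topology.
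\end{enumerate}
\end{Thm}

The reason is that $X$ has an associated K3 surface. More generally, let $V$ have dimension $2n\geq 8$, put $m=2n-4$, and let $X\subset\Gr(2,V)$ be the smooth $2m$-fold cut out by a four-dimensional space $A$ of skew forms. The degenerate forms make up a smooth Pfaffian surface $S\subset\P(A)$ of degree $n$, and their kernels form a $\P^1$-bundle $T\to S$. We call $X$ \emph{nondegenerate} if no two independent forms in $A$ have a common nonzero kernel vector. This is automatic when $S$ contains no line. Then $T$ is embedded in $\P(V)$, and the points of $X$ representing lines that meet a given curve in $T$ form a subvariety of dimension $m$. Let $\sigma$ and $c$ be the first and second Chern classes of the dual tautological bundle. Our main result is the following:

\begin{Thm}\label{intro thm 2}
If $X$ is smooth and nondegenerate, this construction defines an injective linear map $w:N_1(T)\to N_m(X)$, which identifies $\Psef_1(T)$ with the face of $\Psef_m(X)$ cut out by the nef class $c^2\sigma^{m-4}$. In particular, this face maps linearly onto $\Psef_1(S)$.
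\end{Thm}

The relation between $X$ and $S$ is well known at the level of derived categories \cite{ST}, and $T$ is a Palatini scroll, studied for instance in \cite{FF}. The idea of finding the cone of curves of a quartic inside a cone of higher-dimensional cycles is Tschinkel's. Here a Schubert class takes the place of his contraction.

The difficulty is that a pseudoeffective class killed by $c^2\sigma^{m-4}$ could be a limit of cycles none of which is killed by it. The analogous issue for morphisms is the subject of the conjectures in \cite{DJV}. We deal with it by means of Bogomolov instability, used in the manner of Reider \cite{Rei}. On a family of lines with small second Chern class, instability marks a point on each line, and we show that the marked point has to lie on $T$.

\section{Review: Cones of cycles and quartic K3 surfaces}

We work over $\C$, varieties are irreducible, and $\P$ denotes the space of one-dimensional subspaces. We need two general positivity results.

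\begin{Prop}[{\cite{FL}}]\label{compact}
If $H$ is ample on a smooth projective variety $Y$, then $H^k\alpha>0$ for every nonzero $\alpha\in\Psef_k(Y)$. Hence the pseudoeffective classes of degree at most a given bound form a compact set.
\end{Prop}

\begin{Thm}[Bogomolov's inequality, {\cite[Theorem 3.2]{Lan}}]\label{Bog}
Let $Y$ be smooth and projective of dimension $k\geq 2$, and let $D$ be a nef and big divisor. If a rank two bundle $E$ is slope semistable with respect to $D^{k-1}$, then $(4c_2(E)-c_1(E)^2)D^{k-2}\geq 0$.
\end{Thm}

For a vector space $W$, let $\UU$ be the tautological subbundle on $\Gr(2,W)$, and put $\sigma=c_1(\UU^\vee)$ and $c=c_2(\UU^\vee)$. If a projective variety $Y$ maps to $\Gr(2,W)$ and $f\in W^\vee$, we write $Y_f\subset Y$ for the locus where $f$ vanishes on $\UU$. By Kleiman's transversality theorem \cite{Kle}, for general $f$ this locus is empty or of pure codimension two, and it represents $c\cdot Y$. By the same theorem, monomials in the Schubert classes $\sigma$, $c$ and $\sigma^2-c$ are nonnegative on effective cycles.

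The flag variety $\Fl(W)=\P(\UU)$ parametrizes pairs $(x,U)$ with $x\in\P(U)$. We use the same letter for a point of $\P(W)$ and a vector representing it. If $h$ is the hyperplane class of $\P(W)$, then on $\Fl(W)$ the class $\sigma+h$ is ample and
\begin{equation}\label{split}
c=h(\sigma-h).
\end{equation}
For a $k$-dimensional subvariety $Y\subset\Fl(W)$ that is generically finite over its image in $\Gr(2,W)$, set
\[
b_i(Y)=\frac{h^i\sigma^{k-i}Y}{\sigma^kY},\qquad 0\leq i\leq k.
\]
These numbers are positive for $i$ up to the dimension of the image of $Y$ in $\P(W)$, and zero afterwards. The Hodge index inequalities $b_{i-1}b_{i+1}\leq b_i^2$ for nef divisors \cite[Section 1.6]{Laz} therefore give
\begin{equation}\label{concave}
b_i\leq b_1^i,\qquad b_1b_3\leq b_2^2,\qquad b_3\leq b_1b_2.
\end{equation}

Finally, we collect what we use about K3 surfaces. A general reference is \cite{Huy}.

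\begin{Thm}\label{K3}
\leavevmode
\begin{enumerate}
\item \cite[Corollary 2.9]{Mor} Every even lattice of signature $(1,\rho-1)$ with $\rho\leq 10$ is the Picard lattice of a projective K3 surface.
\item \cite{SD} A nef class $H$ with $H^2=4$ on a K3 surface embeds it as a quartic, provided there is no class $D$ with $D^2=-2$ and $HD=0$, or with $D^2=0$ and $HD\in\{1,2\}$.
\item \cite{Kov} If a projective K3 surface $S$ has no $(-2)$-curve, then $\Psef_1(S)$ is the closure of the positive cone. If it has one and $\rho(S)\geq 3$, then $\Psef_1(S)$ is the closure of the cone spanned by the $(-2)$-curves.
\item \cite{CKM} Every smooth quartic surface in $\P^3$ is defined by the Pfaffian of an $8\times 8$ skew-symmetric matrix of linear forms.
\end{enumerate}
\end{Thm}

\section{Explicit cycles on linear sections of $\Gr(2,2n)$}\label{cycles}

Let $\dim V=2n\geq 8$ and $m=2n-4$, and let $A\subset\wedge^2V^\vee$ have dimension four. Define
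\[
X=\{U\in\Gr(2,V):\omega|_U=0\text{ for all }\omega\in A\},\qquad S=\{\mathrm{Pf}=0\}\subset\P(A).
\]

The equations of $X$ fail to be transverse at $U\in X$ exactly when $U\subset\ker\omega$ for some nonzero $\omega\in A$. On the other side, the Pfaffian hypersurface is singular along the forms of corank at least four. At a form $\omega$ of corank two, its tangent hyperplane consists of the forms vanishing on $\ker\omega$. A kernel of dimension at least four always contains a point of $X$, since three hyperplane sections of $\Gr(2,4)$ have a common point. So $X$ is smooth of dimension $2m$ if and only if $S$ is a smooth surface, and then every form in $S$ has corank two. In this case $\Pic X=\Z\sigma$ by the Lefschetz theorem, and $-K_X=m\sigma$ by adjunction.

From now on $X$ is smooth of dimension $2m$ and nondegenerate. Put
\[
T=\{(\omega,x)\in\P(A)\times\P(V):\omega(x,\cdot)=0\}.
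\]
The first projection is a $\P^1$-bundle $\pi:T\to S$. The scheme-theoretic fibers of the second projection are linear spaces, so by nondegeneracy it is a closed immersion, and we regard $T$ as a smooth threefold in $\P(V)$. The space
\[
A(x)=\{\omega(x,\cdot):\omega\in A\}\subset V^\vee
\]
has dimension three for $x\in T$, and dimension four otherwise.

Now consider the variety of flags $P=\P(\UU|_X)$, with projections $p:P\to X$ and $q:P\to\P(V)$. The fiber of $q$ over $x$ is $\P(A(x)^\perp/x)$. Hence $\Gamma=q^{-1}(T)$ is a $\P^{m-1}$-bundle over $T$, on whose fibers $\sigma$ is the hyperplane class:
\[
\begin{CD}
\Gamma @>j>> P @>p>> X\\
@V\beta VV @VVqV @.\\
T @>>> \P(V). @.
\end{CD}
\]
Write $\iota=p\circ j$, and define
\[
w=\iota_*\beta^*:N_1(T)\to N_m(X),\qquad \eta=c^2\sigma^{m-4}.
\]
The map $w$ preserves effectivity. Since $h^2\beta^*R=0$ for $R\in N_1(T)$, formula \eqref{split} gives
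\begin{equation}\label{numbers}
\eta\cdot w(R)=0,\qquad c\,\sigma^{m-2}\cdot w(R)=h\cdot R.
\end{equation}

Let us check that $w$ is injective. Suppose $w(R)=0$, and put $\gamma=j_*\beta^*R$, so that $p_*\gamma=0$. If $F\cong\P^{m-1}$ is a fiber of $\beta$, then $p_*(h\gamma)=(h\cdot R)\,\iota_*[F]$, which vanishes by \eqref{numbers}. As $p$ is a $\P^1$-bundle with relative hyperplane class $h$, we get $\gamma=0$.

Next, $P$ is cut out of $\Fl(V)$ by four sections of $\OO(\sigma)$, and $\Fl(V)$ is a $\P^{2n-2}$-bundle over $\P(V)$. So the total Chern class of the tangent bundle of $P$ restricts on $F$ to $(1+\sigma)^{2n-1-4}=(1+\sigma)^{m-1}$, whereas that of $\Gamma$ restricts to $(1+\sigma)^m$. The normal bundle $N_{\Gamma/P}$, which has rank $m-1$, thus has total Chern class $(1+\sigma)^{-1}$ on $F$. By the self-intersection formula,
\[
0=\beta_*j^*\gamma=\beta_*\bigl(c_{m-1}(N_{\Gamma/P})\cdot\beta^*R\bigr)=(-1)^{m-1}R.
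\]
We record the outcome:

\begin{Prop}\label{inj}
The map $w$ is injective, and it sends $\Eff_1(T)$ into $\Eff_m(X)\cap\eta^\perp$.
\end{Prop}

\section{A face of the pseudoeffective cone}

For the converse we have to understand the subvarieties on which $\eta$ is small compared with the degree. We begin with a single factor of $c$.

\begin{Lem}\label{point}
Let $\dim W=N\geq 6$, and let $\omega_1,\dots,\omega_4\in\wedge^2W^\vee$. Let $Y\subset\Gr(2,W)$ be a subvariety of dimension $k\geq\max(2,N-5)$ whose points are isotropic for all the $\omega_i$. Suppose that
\[
c\,\sigma^{k-2}Y\leq\epsilon\,\sigma^kY\quad\text{with}\quad 0<\epsilon<\frac1{10k}.
\]
Then there is a subvariety $\widetilde Y\subset\Fl(W)$, mapping birationally onto $Y$, such that $b_1(\widetilde Y)\leq 2\epsilon$ and the four linear forms $\omega_i(x,\cdot)$ are dependent for every $(x,U)\in\widetilde Y$.
\end{Lem}

\begin{proof}
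Let $Y'\to Y$ be a resolution. Since $\epsilon<1/4$, Theorem \ref{Bog} shows that the pull-back of $\UU$ is unstable with respect to $\sigma^{k-1}$. So it has an invertible subsheaf of degree greater than $-\frac12\sigma^kY$. After blowing up $Y'$ and saturating, which does not lower the degree, we may assume that this is a subbundle. It defines a morphism $Y'\to\Fl(W)$ whose image $\widetilde Y$ is birational to $Y$ and has $b_1<1/2$. By \eqref{split} and \eqref{concave},
\[
\epsilon\geq b_1-b_2\geq b_1-b_1^2\geq b_1/2.
\]
Thus $b_1\leq 2\epsilon$.

Assume that the $\omega_i(x,\cdot)$ are independent at some point of $\widetilde Y$. Choose general $f_0,\dots,f_{N-5}\in W^\vee$, and let $\delta(x)$ be the determinant of the $N$ linear forms
\[
f_0,\dots,f_{N-5},\ \omega_1(x,\cdot),\dots,\omega_4(x,\cdot).
\]
The quintic $f_0\delta$ does not vanish identically on $Y'$, so it defines an effective divisor $D$ of class $5h$. Consider also the sections $s_i=f_0\wedge f_i$ of $\OO(\sigma)$, for $1\leq i\leq N-5$.

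We claim that the local equation of $D$ lies in the ideal generated by the $s_i$. Take a local frame $x,y$ of $\UU$ on $Y'$, with $x$ generating the subbundle, and put $z=f_0(x)y-f_0(y)x$. Then
\[
f_0(z)=0,\qquad f_i(z)=s_i,\qquad \omega_1(x,z)=\dots=\omega_4(x,z)=0.
\]
By Cramer's rule, $\delta(x)z$ vanishes modulo the $s_i$. Hence so does
\[
x\wedge\delta(x)z=f_0(x)\delta(x)\,x\wedge y.
\]
As $x\wedge y$ is nowhere zero, the claim follows.

Blow up $Y'$ further to resolve the linear system spanned by the $s_i$, and write $\sigma=M+E$ with $M$ the base-point-free moving part and $E$ the fixed part. The claim says that $E\leq D$. Also $M$ is pulled back from $\P^{N-6}$ and $k>N-6$, so $M^k=0$. Since $h$, $\sigma$ and $M$ are nef, while $5h-E$ and $\sigma-M$ are effective, we find on $Y'$ that
\[
\sigma^k=\sigma^k-M^k=\sum_{i=0}^{k-1}E\,M^i\sigma^{k-1-i}\leq\sum_{i=0}^{k-1}5h\,M^i\sigma^{k-1-i}\leq 5k\,h\sigma^{k-1}.
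\]
This gives $1\leq 5kb_1\leq 10k\epsilon$, a contradiction.
\end{proof}

To handle the second factor of $c$, we apply the lemma inside a general hyperplane of $V$.

\begin{Prop}\label{lift}
Let $Z\subset X$ be a subvariety of dimension $m$. Only finitely many subvarieties of $\Gamma$ map onto $Z$, and each has dimension $m$. If
\[
\eta\cdot Z\leq\epsilon^2\sigma^mZ\quad\text{with}\quad 0<\epsilon<\frac1{10m},
\]
then there is such a subvariety $\widetilde Z$ with $b_1(\widetilde Z)\leq 2$ and $b_2(\widetilde Z)\leq 4\epsilon$.
\end{Prop}

\begin{proof}
The fiber of $\iota$ over $U$ is $\P(U)\cap T$. If $T$ contained all the lines parametrized by $Z$, then, as $m\geq 4$, a family of them of dimension at least two would pass through one point of $T$. The smooth threefold $T$ would then coincide with its embedded tangent space at that point. This is impossible because $T$ is a $\P^1$-bundle over a surface. So $\iota$ has finite (possibly empty) fiber over the general point of $Z$, which proves the first assertion. Let $\widetilde Z_1,\dots,\widetilde Z_r$ be the subvarieties of $\Gamma$ mapping onto $Z$.

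\smallskip
\emph{Case 1: $c\,\sigma^{m-2}Z\leq\epsilon\,\sigma^mZ$.} Lemma \ref{point}, with $W=V$ and $k=m$, gives $\widetilde Z\subset\Gamma$ with $b_1\leq 2\epsilon$. Then $b_2\leq 4\epsilon^2$ by \eqref{concave}, and we are done.

\smallskip
\emph{Case 2: $c\,\sigma^{m-2}Z>\epsilon\,\sigma^mZ$.} Consider the incidence variety
\[
I=\{(U,f)\in Z\times\P(V^\vee):f|_U=0\}.
\]
It is a $\P^{m+1}$-bundle over $Z$, hence irreducible. Its fiber over $f$ is $Z_f$, and it dominates $\P(V^\vee)$ because $c\cdot Z\neq 0$. The components of the geometric generic fiber are Galois conjugate. So for general $f$ all components of $Z_f$ have the same intersection numbers with monomials in $\sigma$ and $c$. In the same way, for each $l$ all components of $(\widetilde Z_l)_f$ have the same intersection numbers with monomials in $\sigma$ and $h$.

For fixed $U$, the union of the spaces $\P(A(x))$ over $x\in\P(U)$ has dimension at most $4<m+1$. There is therefore a dense open subset $I^\circ\subset I$ whose points $(U,f)$ satisfy
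\begin{equation}\label{general}
f\notin A(x)\ \text{ for all }x\in\P(U),\qquad \iota^{-1}(U)\subset\widetilde Z_1\cup\dots\cup\widetilde Z_r.
\end{equation}
Fix a general $f$ and a component $Y$ of $Z_f$. It has dimension $m-2$. The fiber of $I\setminus I^\circ$ over $f$ has smaller dimension, so \eqref{general} holds for general $U\in Y$. Moreover,
\[
\frac{c\,\sigma^{m-4}Y}{\sigma^{m-2}Y}=\frac{\eta\cdot Z}{c\,\sigma^{m-2}Z}<\epsilon.
\]

Apply Lemma \ref{point} to $Y$, with $W=\ker f$, $N=m+3$ and $k=m-2$. We get $\widetilde Y$ with $b_1(\widetilde Y)\leq 2\epsilon$, such that $A(x)|_W$ has dimension at most three for all $(x,U)\in\widetilde Y$. At a general point of $\widetilde Y$ the restriction $A(x)\to W^\vee$ is injective by \eqref{general}, so $x\in T$. Hence $\widetilde Y\subset\Gamma$. By \eqref{general} again, $\widetilde Y$ lies in some $\widetilde Z=\widetilde Z_l$, and for dimension reasons it is a component of $\widetilde Z_f$. As all such components have the same value of $b_1$,
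\[
h\,c\,\sigma^{m-3}\widetilde Z\leq 2\epsilon\,c\,\sigma^{m-2}\widetilde Z.
\]

Now write $b_i=b_i(\widetilde Z)$. By \eqref{split}, the last inequality reads $b_2-b_3\leq 2\epsilon(b_1-b_2)$. The number $b_1-b_2=c\,\sigma^{m-2}Z/\sigma^mZ$ is positive by assumption, and it is at most $1$ because $\sigma^2-c$ is a Schubert class. From \eqref{concave} we get
\[
\frac{b_2}{b_1}(b_1-b_2)\leq b_2-b_3\leq 2\epsilon(b_1-b_2),
\]
so $b_2\leq 2\epsilon b_1$. Then $(1-2\epsilon)b_1\leq b_1-b_2\leq 1$, whence $b_1\leq 2$ and $b_2\leq 4\epsilon$.
\end{proof}

We can now pass to the limit. By Proposition \ref{compact}, the set
\[
K=\{\alpha\in\Psef_m(X):\sigma^m\alpha=1\}
\]
is compact. It is the closed convex hull of the classes $[Z]/\sigma^mZ$ of subvarieties, so each of its extreme points is a limit of such classes. Since $\eta$ is nonnegative on $K$, the set $K\cap\eta^\perp$ is a face, and it is the convex hull of the extreme points of $K$ that it contains. Let
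\[
\alpha=\lim_{\nu\to\infty}\,[Z_\nu]/\sigma^mZ_\nu
\]
be one of these points.

As $\eta\cdot\alpha=0$, Proposition \ref{lift} applies to $Z_\nu$ for large $\nu$, with constants $\epsilon_\nu\to 0$. Let $\widetilde Z_\nu\subset\Gamma$ be the resulting subvariety, and put $\gamma_\nu=[\widetilde Z_\nu]/\sigma^m\widetilde Z_\nu$. By \eqref{concave},
\[
(\sigma+h)^m\gamma_\nu\leq 3^m,\qquad h^2\sigma^{m-2}\gamma_\nu\leq 4\epsilon_\nu,\qquad h^3\sigma^{m-3}\gamma_\nu\leq 8\epsilon_\nu.
\]
Using Proposition \ref{compact} on $\Gamma$, we extract a subsequence converging to some $\gamma\in\Psef_m(\Gamma)$. It satisfies
\[
\iota_*\gamma=\alpha,\qquad h^2\sigma^{m-2}\gamma=h^3\sigma^{m-3}\gamma=0.
\]

By the projective bundle formula we may write
\[
\gamma=\beta^*R+\sigma\,\beta^*D+t\,\sigma^2[\Gamma],\qquad R\in N_1(T),\ D\in N_2(T),\ t\in\R.
\]
Recall that $h$ is ample on $T$. First, $0=h^3\sigma^{m-3}\gamma=t\,h^3[T]$, so $t=0$. Next, $D=\beta_*(\sigma^{m-2}\gamma)$ is pseudoeffective and $h^2D=0$, so $D=0$. Finally, $R=\beta_*(\sigma^{m-1}\gamma)$ is pseudoeffective, and $\alpha=w(R)$. Thus $\Psef_m(X)\cap\eta^\perp\subset w(\Psef_1(T))$.

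The effective classes in this face are also easy to identify. If a subvariety $Z$ has $\eta\cdot Z=0$, then Proposition \ref{lift} applies for every small $\epsilon$. One of the finitely many $\widetilde Z$ must then have $b_2=0$. Its image in $T$ has dimension at most one, so $\widetilde Z$ is the preimage of a curve, and $[Z]\in w(\Eff_1(T))$.

Lastly, the linear map $C\mapsto h\cdot\pi^*C$ is a right inverse of $\pi_*:N_1(T)\to N_1(S)$ which preserves pseudoeffectivity. Together with Proposition \ref{inj}, this establishes the following precise form of Theorem \ref{intro thm 2}:

\begin{Thm}\label{face}
Let $X$ be smooth and nondegenerate. Then $w$ induces isomorphisms
\[
\Psef_1(T)\cong\Psef_m(X)\cap\eta^\perp,\qquad \Eff_1(T)\cong\Eff_m(X)\cap\eta^\perp,
\]
and $\pi_*\circ w^{-1}$ maps the face $\Psef_m(X)\cap\eta^\perp$ onto $\Psef_1(S)$.
\end{Thm}

\section{Non-polyhedral cones on Fano eightfolds}

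We now take $n=m=4$. By Theorem \ref{K3}(d), any smooth quartic $S$ arises from a space $A$ of skew forms on $\C^8$. This space has dimension four, since $S$ is not a cone. We saw in Section \ref{cycles} that the corresponding $X$ is a smooth Fano eightfold of Picard number one and index four. A pencil of forms with a common kernel vector would give a line on $S$, so Theorem \ref{face} yields:

\begin{Cor}\label{quartic}
Let $S$ be a smooth quartic surface containing no line. Then $S$ is the Pfaffian surface of a smooth codimension four linear section $X$ of $\Gr(2,8)$, and for every such $X$ a face of $\Psef_4(X)$ maps linearly onto $\Psef_1(S)$.
\end{Cor}

Suitable quartics are easy to produce. Let $\Lambda=\Z H\oplus M$ be an orthogonal sum of rank at most $10$, where $H^2=4$ and $M$ is even, negative definite, and has no vector of square $-2$. By Theorem \ref{K3}(a), $\Lambda$ is the Picard lattice of a K3 surface $S$. After applying reflections and a sign change we may assume that $H$ is nef. Since $H\cdot\Lambda\subset 4\Z$, Theorem \ref{K3}(b) shows that $H$ embeds $S$ as a quartic, and this quartic contains no line.

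\subsection{Round cones}
Take $M=\langle-4\rangle^{\oplus(\rho-1)}$ with $3\leq\rho\leq 10$. Then $S$ has no $(-2)$-curve, so $\Psef_1(S)$ is a round cone of dimension $\rho$. Faces and linear images of polyhedral cones are polyhedral, so $\Psef_4(X)$ is not. Moreover, a class spanning an irrational boundary ray of $\Psef_1(S)$ does not lie in $\Eff_1(S)$. By Theorem \ref{face}, its preimages in $\Psef_4(X)\cap\eta^\perp$ do not lie in $\Eff_4(X)$. This proves Theorem \ref{intro thm 1}(a).

\subsection{Infinitely many extremal subvarieties}
Take $M$ with an orthogonal basis $e,e'$ of vectors of square $-6$. The class $\delta=H+e$ has square $-2$, and
\[
\delta^\perp=\Z(3H+2e)\oplus\Z e'\cong\langle 12\rangle\oplus\langle-6\rangle
\]
has no nonzero vector of square $0$ or $-2$. All products in $\Lambda$ are even, so any class $r\neq\pm\delta$ of square $-2$ has $|r\cdot\delta|\geq 2$. Then $r$ and $\delta$ do not span a negative definite plane, and $r^\perp$ misses the positive cone of $\delta^\perp$. It follows that the closed positive cone of $\delta^\perp$, whose two boundary rays are irrational, is a face of a closed Weyl chamber. Hence the nef cone of $S$ is not rational polyhedral. By Theorem \ref{K3}(c), $S$ contains infinitely many $(-2)$-curves.

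Each such curve $C$ spans the only extremal ray of $\Psef_1(S)$ that is negative against $C$. So $\Psef_1(S)$ has infinitely many isolated extremal rays, and by the Tarski--Seidenberg theorem it is not semialgebraic. The same theorem and Corollary \ref{quartic} show that $\Psef_4(X)$ is not semialgebraic either.

To see the extremal subvarieties, let $R_C$ be a minimal section of the Hirzebruch surface $\pi^{-1}(C)$. Every class in $\Psef_1(T)$ is the sum of an effective class on $\pi^{-1}(C)$ and a pseudoeffective class $R'$ with $C\cdot\pi_*R'\geq 0$. If the sum maps to the extremal ray $\R_{\geq 0}C$, then so does $R'$. As $C^2<0$, this forces $\pi_*R'=0$, so $R'$ is a nonnegative multiple of the fiber of $\pi$. The face of $\Psef_1(T)$ lying over $\R_{\geq 0}C$ is therefore spanned by the fiber and $R_C$. By Theorem \ref{face}, the fourfolds $\iota(\beta^{-1}R_C)$ span pairwise distinct extremal rays of $\Psef_4(X)$. This proves Theorem \ref{intro thm 1}(b).

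\subsection{Density}
Let $S_0$ be any smooth quartic. Its cohomology lattice contains three orthogonal hyperbolic planes with standard bases $u_i,u_i'$, $i=0,1,2$. All primitive vectors of square $4$ are equivalent, so we may assume $H=u_0+2u_0'$. For integral vectors $y_1,y_2\in H^\perp$, put
\[
v_i=u_i-2u_i'+4y_i,\qquad i=1,2.
\]
All products among $H,v_1,v_2$ are divisible by $4$. These three vectors are independent modulo $2$, so they span a sublattice of odd index in its saturation $\Lambda$. Hence all products in $\Lambda$ are divisible by $4$ as well.

As $y_1,y_2$ vary, the planes $\langle v_1,v_2\rangle$ are dense among the real planes in $H^\perp$. Choose one very close to a plane of real primitive $(1,1)$-classes on $S_0$. It is negative definite, and there are period points orthogonal to $\Lambda$ very close to the period of $S_0$. By the local Torelli theorem, a very general such point is the period of a nearby smooth quartic with Picard lattice $\Lambda$. This quartic has no $(-2)$-curve, in particular no line, and its cone of curves is round of dimension three.

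Quartics of this kind are thus dense among all quartics. The map sending a $4$-tuple of skew forms to its Pfaffian is dominant by Theorem \ref{K3}(d). It is therefore smooth, and so open in the Euclidean topology, on a dense Zariski open set. Consequently the spaces $A$ giving such quartics are dense, and Corollary \ref{quartic} proves Theorem \ref{intro thm 1}(c).

\section{Final comments and open questions}

\subsection{Higher Fano conditions}
Muratore \cite{Mur} has proposed that positivity of the higher Chern characters should force cones of cycles to be polyhedral. Our eightfolds do not test this. They have $\mathrm{ch}_2(X)=\sigma^2-4c$, and $\sigma^6\,\mathrm{ch}_2(X)=132-4\cdot 42<0$.

\subsection{How small can the dimension be?}
Our argument uses the class $c^2$, so it only applies to cycles of dimension at least four. It says nothing about Fano manifolds of dimension four to seven, and it leaves the following open:

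\begin{Ques}
Is there a Fano fourfold of Picard number one, for instance a special cubic fourfold, whose pseudoeffective cone of surfaces is not polyhedral?
\end{Ques}

\end{document}
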